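\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ba}{\backslash}
\newcommand{\op}{\mathrm{op}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newtheorem{montheo}{Theorem}
\newcommand{\stm}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\prf}{\par\medskip\noindent\textbf{Proof}\ }
\newcommand{\parthead}[1]{\par\bigskip\noindent{\large\textbf{#1}}\par}

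\begin{document}

\title[Mod $p$ representations of finite length]{A classification of finite length mod $p$ representations of $p$-adic reductive groups with given supercuspidal support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$. Abe, Henniart, Herzig and Vign\'eras classified the irreducible admissible mod $p$ representations of $G$ by supercuspidal representations of Levi subgroups $M$. We extend the classification to representations of finite length. For every $G$ we construct an exact, fully faithful functor from an explicit category of cubes of representations of $M$. It sends simple cubes to the irreducible representations of the classification, and it describes all subquotients of the corresponding induced representations. For split $G$ with simply connected derived group, other than a torus, the functor reaches every finite length representation whose constituents all come from the same standard Levi subgroup if and only if $F\ne\Q_p$ and $F$ has no root of unity of order $p$. We also treat $F=\Q_p$ away from explicit exceptional supports.
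\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{I.1}
Let $F$ be a non-archimedean local field with finite residue field of characteristic $p$. Let $G$ be the group of $F$-points of a connected reductive $F$-group $\mathbf G$. Representations are smooth, over an algebraically closed field $C$ of characteristic $p$. By \cite[Theorems 1--3]{AHHV}, the irreducible admissible representations of $G$ are the
$$I(P,\sigma,Q)=\Ind_{P(\sigma)}^G({}^e\sigma\otimes\St_Q^{P(\sigma)}),$$
and the triple is unique up to conjugacy. Here $P=MN$ is a parabolic subgroup and $\sigma$ is a supercuspidal (in particular irreducible and admissible) representation of $M$. The group $P(\sigma)$ is the largest parabolic subgroup to which $\sigma$ extends trivially on $N$, the extension is ${}^e\sigma$, and $P\subset Q\subset P(\sigma)$.

Our aim is to remove the word ``irreducible''. Fix a standard parabolic subgroup $P=MN$ and a non-empty set $\Sigma$ of isomorphism classes of supercuspidal representations of $M$. It may consist of one class, or of all of them. Let $\Rep(G,\Sigma)$ be the category of finite length representations of $G$ whose irreducible subquotients have the form $I(P,\sigma,Q)$ with $\sigma\in\Sigma$. Its objects are admissible. The classification lists the simple objects of $\Rep(G,\Sigma)$ in terms of those of $\Rep(M,\Sigma)$. We do the same for all objects and all morphisms.

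\subsection{}
Several parts of this problem have been studied. The classification was extended to arbitrary coefficient fields of characteristic $p$ in \cite{HV}. The subrepresentations of $\Ind_P^G\tau$ were determined for \emph{irreducible} admissible $\tau$ in \cite{AHV}. Hauseux \cite{Ha1,Ha2} and Heyer \cite{Hey} computed extensions between induced representations; the case $\Theta=\emptyset$ of Theorem 3 below is essentially Hauseux's. Hauseux, Schmidt and Sorensen \cite{HSS} studied the functor $\sigma\mapsto{}^e\sigma\otimes\St_Q^G$ for one fixed $Q$. Colmez, Dospinescu, Hauseux and Nizio{\l} \cite{CDHN} computed $\Ext^1$ between generalized Steinberg representations.

These results do not describe the iterated extensions in which several $Q$ occur. To my knowledge, such a description has been given only for $\GL_2(\Q_p)$, by Pa\v{s}k\=unas \cite{Pa}, and for closely related groups.

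\subsection{}\label{I.3}
We use the notation of \cite{AHHV}, recalled in \ref{II.1}. Assume for now that $\mathbf G^{\der}$ is simply connected. For a simple root $\alpha$ put $Z_\alpha=Z\cap M'_\alpha$. Let $\Delta(\sigma)$ be the set of $\alpha\in\Delta-\Delta_M$ such that $\sigma$ is trivial on $Z_\alpha$, and put
$$\Theta=\bigcup_{\sigma\in\Sigma}\Delta(\sigma).$$
This set is orthogonal to $\Delta_M$, so $Z_\alpha$ is normal in $M$ for $\alpha\in\Theta$. Define two-sided ideals of the group algebra by
$$\fa_\alpha=\Ker(C[M]\to C[M/Z_\alpha]),\qquad \fa_J=\bigcap_{\alpha\in J}\fa_\alpha\quad(J\subset\Theta),\qquad\fa_\emptyset=C[M].$$

A \textbf{cube} is a family of vector spaces $V=(V_J)_{J\subset\Theta}$ with linear maps $a_{KJ}:V_J\to V_K$, depending linearly on $a\in\fa_{J-K}$, such that
$$1_{JJ}=\mathrm{id},\qquad a_{LK}\,b_{KJ}=(ab)_{LJ}.$$
We require smoothness: for each $x\in V_J$ there is an open subgroup $H$ of $M$ such that $a_{KJ}x=0$ whenever $a$ has image $0$ in $C[M/H]$. Each $V_J$ is then a representation of $M$. Let $\Cub(M,\Sigma)$ be the abelian category of cubes with all $V_J$ in $\Rep(M,\Sigma)$. A representation $\tau$ of $M$ gives a constant cube $\underline\tau$, with $\underline\tau_J=\tau$.

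In Chapter \ref{III} we construct a functor $\II:\Cub(M,\Sigma)\to\Rep(G,\Sigma)$.

\begin{montheo}
The functor $\II$ is exact and fully faithful, and it induces a bijection from the subcubes of $V$ to the subrepresentations of $\II(V)$. It sends $\underline\tau$ to $\Ind_P^G\tau$, and it sends the simple cubes bijectively to the $I(P,\sigma,Q)$ with $\sigma\in\Sigma$.
\end{montheo}

\begin{montheo}
Let $\tau$ be a finite length representation of $M$ whose irreducible subquotients are supercuspidal and lie in $\Sigma$. The lattice of subrepresentations of $\Ind_P^G\tau$ is isomorphic to the lattice of families $(\tau_J)_{J\subset\Theta}$ of subrepresentations of $\tau$ such that
$$(t-1)\tau_{J\cup\{\alpha\}}\subset\tau_J\subset\tau_{J\cup\{\alpha\}}\qquad(\alpha\in\Theta-J,\ t\in Z_\alpha).$$
\end{montheo}

\subsection{}\label{I.4}
These two theorems need no hypothesis on $F$ or on the type of $\mathbf G$. For essential surjectivity we introduce two conditions. Let $\mathbf G_\Theta$ be the semisimple group generated by the root subgroups $\mathbf U_{\pm\alpha}$, $\alpha\in\Theta$. Let $\chi_\sigma$ be the central character of $\sigma$. Let $\omega:\Q_p^\times\to\mathbb F_p^\times$ be reduction mod $p$ on units, with $\omega(p)=1$.

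\begin{itemize}
\item[(H1)] $\mathbf G_\Theta$ is a product of Weil restrictions of split groups over fields $F_i$ with $\mu_p(F_i)=1$.
\item[(H2)] Let $\alpha\in\Delta-\Delta_M$ be orthogonal to $\Delta_M$, with $U_\alpha\simeq\Q_p$, and let $\sigma,\sigma'\in\Sigma$. Then $z\mapsto\chi_\sigma(s_\alpha(z))\,\omega(\alpha(z))$ and $\chi_{\sigma'}$ are distinct characters of the centre of $M_{\Delta-\{\alpha\}}$.
\end{itemize}
Condition (H2) is empty if $F\neq\Q_p$.

\begin{montheo}
Under {\rm(H1)} and {\rm(H2)}, $\II:\Cub(M,\Sigma)\to\Rep(G,\Sigma)$ is an equivalence of categories.
\end{montheo}

\begin{montheo}
Let $\mathbf G$ be split, not a torus, with simply connected derived group. Then $\II$ is an equivalence for all $P$ and $\Sigma$ if and only if $F\ne\Q_p$ and $\mu_p(F)=1$.
\end{montheo}

Thus for split groups over a local field of characteristic $p$, including $p=2$, the equivalence is unconditional. For $\GL_n(\Q_p)$ with $p$ odd and $\Sigma=\{\sigma_1\otimes\dots\otimes\sigma_k\}$, Theorem~3 applies unless two consecutive $\sigma_i$ are characters of $\Q_p^\times$ with $\sigma_i=\sigma_{i+1}\omega$.

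\stm{Remarks} 1) Theorems 1 to 3 hold without the assumption on $\mathbf G^{\der}$. Choose a $z$-extension $\mathbf G_1$ of $\mathbf G$, so that $G=G_1/D$ with $D$ central. A cube for $G$ is then by definition a cube for $G_1$ on which $D$ acts trivially. The action of $D$ on $\II(V)$ comes from its action on $V$, and $\II$ is faithful, so the statements for $G$ follow from those for $G_1$. We therefore keep the assumption throughout.

2) The result one would most like is a description of $\Rep(G,\Sigma)$ with no hypothesis at all. Theorem~4 shows that cubes cannot provide it. When (H1) or (H2) fails I describe only the subcategory given by Theorem~1. I do not know whether splitness is needed in (H1). Representations whose constituents come from different $P$ are not considered.

\subsection{}
In Chapter \ref{II} we study cubes. They resemble the diagrams which describe perverse sheaves along a normal crossing divisor \cite{GGM}. The inclusions in \cite[V.6]{AHHV} and the Bruhat filtration in \cite[V.7, V.8]{AHHV} suggested the construction of $\II$. That construction and the proofs of Theorems 1 and 2 are in Chapter \ref{III}. We use the classification of \cite{AHHV} and do not reprove it.

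In Chapter \ref{IV} we prove Theorem~3 by examining a counterexample of minimal length. It yields a non-zero bilinear form on $F^\times$ attached to a group of rank two. Chapter \ref{V} shows that such a form is a Steinberg symbol, hence zero. Chapter \ref{VI} gives the counterexamples needed for Theorem~4.

\section{Cubes}\label{II}

\subsection{}\label{II.1}
We fix a minimal parabolic subgroup $B=ZU$, with simple roots $\Delta$ and Weyl group $W_0$. For $I\subset\Delta$ we have the standard parabolic subgroup $P_I=M_IN_I$, the Weyl group $W_I$, and the group $M'_I$ generated by the $U_{\pm\alpha}$, $\alpha\in I$. A standard parabolic subgroup $Q$ is written $M_QN_Q$, with simple roots $\Delta_Q$ and Weyl group $W_Q$. The subscript $\op$ denotes opposite groups. The left and right adjoints of $\Ind_Q^G$ are $L_Q$ (the $N_Q$-coinvariants) and $R_Q$.

For $J\subset\Theta$ put $G_J=M'_J$, $Z_J=Z\cap G_J$ and $P^J=P_{\Delta_M\cup J}=PG_J$. By \cite[II.3, II.4, II.7]{AHHV}, $G_J$ is the group of points of a simply connected group $\mathbf G_J$. It is perfect, it commutes with $M'$, and it is normalized by $M$. For $u\in W_\Theta$ we choose a representative $n_u$ so that $n_{s_\alpha}\in G_\alpha$ and $n_{uu'}=n_un_{u'}$ when lengths add (\cite[6.1.8]{BT}, as in \cite[IV.6]{AHHV}).

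We use the following known facts.
\begin{itemize}
\item[(F1)] $R_{Q'}I(P,\sigma,Q)$ is irreducible if $Q'\supset Q$ and is zero otherwise. The proper Jacquet modules of a supercuspidal representation vanish \cite[Theorem 1.1]{AHV}.
\item[(F2)] The unit $\mathrm{id}\to R_Q\Ind_Q^G$ is an isomorphism \cite{Vig}. For admissible $\pi$, $R_Q\pi$ is naturally the localization of $\pi^{N_0}$ at a Hecke operator, where $N_0$ is a compact open subgroup of $N_{Q,\op}$ (\cite[Corollary 4.13]{AHV}, \cite[\S2.2]{Ha2}).
\item[(F3)] If $\mu_p(F)=1$, then $K_2(F)/p=0$, and the continuous $H^2$ of $\SL_2(F)$ with values in a discrete $\mathbb F_p$-vector space with trivial action is zero (\cite{Mo}, \cite[Appendix]{Mi}).
\end{itemize}
We also use freely that quotients of locally profinite groups by closed subgroups, and quotients by free actions of profinite groups, have continuous sections.

\subsection{}\label{II.2}
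The subgroups $Z_\alpha$ may overlap, but only in a controlled way.

\stm{Lemma} \textit{There are a finite ordered set $\Xi$, subsets $\Xi_\alpha$ $(\alpha\in\Theta)$, and closed subsets $Y_x\ni1$ of $Z_\Theta$ $(x\in\Xi)$, with $Y_x\subset Z_\alpha$ for $x\in\Xi_\alpha$, which have the following properties. Write $\Xi_J=\bigcup_{\alpha\in J}\Xi_\alpha$.}

\textit{(i) For each $J\subset\Theta$, multiplication is a homeomorphism $\prod_{x\notin\Xi_J}Y_x\to Z_\Theta/Z_J$.}

\textit{(ii) If $x$ lies in several $\Xi_\alpha$, then $Y_x$ is a group and the augmentation ideal of $C[Y_x]$ is idempotent.}

\prf Put $\mathbf Z_J=\mathbf Z\cap\mathbf G_J$. The absolute simple roots of $\mathbf G_J$ are those lying over $J$, together with the connected components of the anisotropic part of the diagram adjacent to them. Write $\mathbf Z_\Theta^{\der}=\prod_{i\in I}\mathbf H_i$ with $\mathbf H_i$ almost $F$-simple, simply connected and anisotropic. Then $\mathbf Z_J^{\der}=\prod_{i\in I_J}\mathbf H_i$ for a subset $I_J$, and $I_J=\bigcup_{\alpha\in J}I_\alpha$.

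The simple coroots over $J$ form a basis of the cocharacters of $\mathbf Z_J/\mathbf Z_J^{\der}$. So this torus is the product of the tori $\mathbf T_\alpha=\mathbf Z_\alpha/\mathbf Z_\alpha^{\der}$, $\alpha\in J$. By the theorems of Kneser and Bruhat--Tits \cite{BT3}, $H^1(F,\mathbf H_i)=1$ and $H_i=\SL_1(D_i)$ for a local division algebra $D_i$. Hence we have compatible exact sequences
$$1\to\prod_{i\in I_J}H_i\to Z_J\to\prod_{\alpha\in J}T_\alpha\to1.$$
Take $\Xi=I\sqcup\Theta$ with $I$ first, $\Xi_\alpha=I_\alpha\cup\{\alpha\}$ and $Y_i=H_i$. Let $Y_\alpha$ be the image of a continuous section of $Z_\alpha\to T_\alpha$ through $1$. This gives (i). The abelianization of $\SL_1(D_i)$ is finite of order prime to $p$ \cite{Ri}, which gives (ii). $\square$

\subsection{}\label{II.3}
We draw two consequences.

\stm{Proposition} \textit{(i) $\fa_J$ is the sum of the products $\fa_{\alpha_1}\cdots\fa_{\alpha_k}$ over the orderings $\alpha_1,\dots,\alpha_k$ of $J$.}

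\textit{(ii) There is a continuous map $e:G_\Theta\to Z_\Theta$ with $e(1)=1$ such that}
$$e(zug)=z\,e(g),\qquad e(hg)\in Z_\alpha e(g)$$
\textit{for $z\in Z_\Theta$, $u\in U\cap G_\Theta$, $\alpha\in\Theta$, $h\in G_\alpha$ and $g\in G_\Theta$.}

\prf (i) As $C[M]$ is free over $C[Z_\Theta]$, we may replace $M$ by $Z_\Theta$. For $S\subset\Xi$ let $\mathfrak b_S$ be the span of the ordered products $\prod_{x\in S}(y_x-1)$ with $y_x\in Y_x$. By \ref{II.2} Lemma (i), $C[Z_\Theta]=\bigoplus_S\mathfrak b_S$, and $\fa_\alpha$ is the sum of the $\mathfrak b_S$ with $S\cap\Xi_\alpha\ne\emptyset$. So $\fa_J$ is the sum of the $\mathfrak b_S$ for which we can choose $x(\alpha)\in S\cap\Xi_\alpha$ for each $\alpha\in J$. If one $x$ is chosen $k>1$ times, \ref{II.2} Lemma (ii) writes $y_x-1$ as a sum of products of $k$ elements of the augmentation ideal of $C[Y_x]$. Thus $\mathfrak b_S$ lies in one of the stated products. The other inclusion is clear.

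(ii) The parabolic subgroup $Q_J=P^J\cap G_\Theta$ has a natural homomorphism to $Z_\Theta/Z_J$. We construct continuous left $Q_J$-equivariant maps $e_J:G_\Theta\to Z_\Theta/Z_J$, compatible with the projections for $J\subset J'$, by descending induction on $J$. In the coordinates of \ref{II.2} those projections forget coordinates.

For $x\notin\Xi_J$ put $J_x=\{\alpha\mid x\notin\Xi_\alpha\}\supset J$. Choose a continuous section of $G_\Theta\to Q_J\ba G_\Theta$. On its image, let the $x$-coordinate of $e_J$ be that of $e_{J_x}$ if $J_x\ne J$, and $1$ otherwise. Extend by equivariance. For $J'\supsetneq J$, $e_J$ lifts $e_{J'}$ on the section, hence everywhere. Take $e(g)=e_\emptyset(g)e_\emptyset(1)^{-1}$. $\square$

\subsection{}\label{II.4}
Call a cube $V$ \textbf{embedded} if all the maps $1_{\Theta J}$ are injective. It is then a subcube of $\underline{V_\Theta}$. Subcubes and direct sums of embedded cubes are embedded. By \ref{II.3} Proposition (i), the subcubes of $\underline\tau$ are exactly the families in Theorem~2.

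Every cube is a quotient of an embedded one. Indeed, let $x\in V_J$ and let $H$ be as in the definition of smoothness. The images of the $\fa_{J-K}$ in $C[M/H]$ form an embedded cube. It maps to $V$ by $a\mapsto a_{KJ}x$, and the image contains $x$.

Let $Q\supset P$ and put $\Theta_Q=\Theta\cap\Delta_Q$. Cubes for the group $M_Q$ are indexed by the subsets of $\Theta_Q$. A cube $V$ for $G$ has two faces which are cubes for $M_Q$, and a cube $V'$ for $M_Q$ can be inflated to $G$:
$$(r_QV)_J=V_J,\qquad(l_QV)_J=V_{J\cup(\Theta-\Theta_Q)},\qquad(i_QV')_J=V'_{J\cap\Theta_Q}.$$
The maps $1_{KJ}$ give morphisms $i_Qr_QV\to V\to i_Ql_QV$.

\subsection{}\label{II.5}
Under (H1), cubes have a simple presentation. In that case $T=Z_\Theta$ is the direct product of the tori $T_\alpha=Z_\alpha\simeq F_i^\times$. It is central in $M=ZM'$, since a normal torus of $\mathbf Z$ is central.

\stm{Lemma} \textit{Assume {\rm(H1)}. A cube is the same as a family of representations $V_J$ of $M$ with $M$-equivariant maps}
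$$c_\alpha:V_J\to V_{J\cup\{\alpha\}},\qquad v_\alpha(t):V_{J\cup\{\alpha\}}\to V_J\qquad(\alpha\notin J,\ t\in T_\alpha)$$
\textit{such that each vector is killed by $v_\alpha(t)$ for $t$ near $1$, operators attached to distinct roots commute, and}
$$c_\alpha v_\alpha(t)=t-1,\qquad v_\alpha(t)c_\alpha=t-1,\qquad v_\alpha(st)=v_\alpha(s)+s\,v_\alpha(t).$$

\prf The maps $c_\alpha$ and $v_\alpha(t)$ are given by $1$ and $t-1$. The augmentation ideal $I_\alpha$ of $C[T_\alpha]$ is the module generated by the $t-1$ with relations $st-1=(s-1)+s(t-1)$. Also $C[M]$ is free over $C[T]=\bigotimes C[T_\alpha]$, and
$$\fa_J=C[M]\otimes_{C[T]}\Big(\bigotimes_{\alpha\in J}I_\alpha\otimes\bigotimes_{\alpha\notin J}C[T_\alpha]\Big).$$
This gives the presentation. For smoothness use small $H$ with $H\cap T=\prod(H\cap T_\alpha)$. Then $C[M/H]$ is free over $C[T/H\cap T]$. So the kernel of $\fa_J\to C[M/H]$ is the sum of the $\fa_J(h-1)$ for $h\in H$ and of the $\fa_{J-\{\alpha\}}(t-1)$ for $\alpha\in J$, $t\in H\cap T_\alpha$. $\square$

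\medskip
For example, take $G=\GL_2(F)$, $P=B$ and $\Sigma=\{1\}$. The cubes with $(V_\emptyset,V_\Theta)=(C,0)$ and $(0,C)$ will give $\St$ and $1$. The cube $(C,C)$ with $c=1$, $v=0$ gives $\Ind_B^G1$. The cubes $(C,C)$ with $c=0$ and $v:F^\times\to C$ a homomorphism give the extensions of $1$ by $\St$.

\section{The representation attached to a cube}\label{III}

\parthead{A) Construction}

\subsection{}\label{III.1}
For a function $f$ on $G$ and $D\subset\Theta$ put
$$\partial_Df(g)=\sum_{u\in W_D}(-1)^{\ell(u)}f(n_ug).$$
For an embedded cube $V$ define
$$\II(V)=\{f\in\Ind_P^GV_\Theta\mid\partial_Df(g)\in V_{\Theta-D}\text{ for all }D\subset\Theta,\ g\in G\}.$$
This is a subrepresentation of $\Ind_P^GV_\Theta$, functorial in $V$, and $\II(\underline\tau)=\Ind_P^G\tau$.

\subsection{}\label{III.2}
The group $G$ is the disjoint union of the cells $PwB$ for $w$ in $W(M)=\{w\in W_0\mid w^{-1}(\Delta_M)>0\}$. Put
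$$J(w)=\{\alpha\in\Theta\mid w^{-1}(\alpha)>0\}.$$
For a representation $\tau$ of $M$, let $X_w(\tau)$ be the space of locally constant $P$-equivariant functions $PwB\to\tau$ with compact support modulo $P$. If $A$ is a lower set of $W(M)$ for the Bruhat order, then $PAB$ is closed. Let $\II(V)^A$ be the $B$-stable space of $f\in\II(V)$ vanishing on $PAB$.

\stm{Proposition} \textit{Let $V$ be embedded and let $w$ be minimal in $W(M)-A$. Restriction to $PwB$ gives an isomorphism}
$$\II(V)^A/\II(V)^{A\cup\{w\}}\simeq X_w(V_{J(w)}).$$

\prf Put $J=J(w)$ and $D=\Theta-J$. The quotient embeds in $X_w(V_\Theta)$. For $u\ne1$ in $W_D$ we have $uw\in W(M)$ and $uw<w$, so $uw\in A$. Hence $f(g)=\partial_Df(g)\in V_J$ for $f\in\II(V)^A$ and $g\in wB$. The image therefore lies in $X_w(V_J)$.

For the converse put $Q=P^J$. Define a continuous map $\varepsilon:Q\to M$ by $\varepsilon(ph)=\bar p\,e(h)$ for $p\in P$ and $h\in G_J$, where $\bar p$ is the image of $p$ in $M$. By \ref{II.3} Proposition (ii) it is well defined and left $P$-equivariant, and $\varepsilon(hq)\in Z_\alpha\varepsilon(q)$ for $\alpha\in J$, $h\in G_\alpha$.

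The space $X_w(V_J)$ is spanned by functions of the following kind. Take a compact open $\Omega\subset P\ba PwB$, a continuous section $s:\Omega\to PwB$ and $x\in V_J$. Send $ps(y)$ to $\bar px$ for $y\in\Omega$, and extend by zero.

As $w$ is minimal in $W_Qw$, the map $P\ba PwB\to Q\ba QwB$ is a homeomorphism. Moreover $QwB=\bigcup_{u\in W_J}PuwB$ does not meet $PAB$, because $uw\ge w$. So there is a compact open $\Omega'\subset Q\ba G$ which misses the image of $PAB$ and meets $Q\ba QwB$ in $\Omega$. Since $\Omega$ is a retract of $\Omega'$, $s$ extends to a continuous section over $\Omega'$.

Define $\tilde f:G\to C[M]$ by $\tilde f(qs(y))=\varepsilon(q)$ for $y\in\Omega'$, and by zero elsewhere. Then $f=\tilde fx$ belongs to $\Ind_P^GV_\Theta$, vanishes on $PAB$, and has the required restriction. Let $D'\subset\Theta$ and $\alpha\in D'\cap J$. Pairing $u$ with $s_\alpha u$ shows that $\partial_{D'}\tilde f$ takes values in $\fa_\alpha$. Hence $\partial_{D'}f$ takes values in $\fa_{D'\cap J}V_J\subset V_{\Theta-D'}$, and $f\in\II(V)$. $\square$

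\subsection{}\label{III.3}
By the proposition, $\II$ and the $\II(\cdot)^A$ preserve short exact sequences of embedded cubes. For any cube write $V=V^0/V^1$ with $V^0$ embedded (\ref{II.4}) and put $\II(V)=\II(V^0)/\II(V^1)$. Two such presentations are dominated by their fibre product, which is embedded. In the same way, morphisms and short exact sequences lift to suitable presentations. So $\II$ becomes an exact functor on all cubes, and \ref{III.2} Proposition holds for all cubes. Every subset of $\Theta$ is some $J(w)$, so $\II$ is faithful. We also write $\II$ for the functor attached to a Levi subgroup containing $M$.

\stm{Lemma} \textit{(i) For $Q\supset P$ we have $\II(i_QV)=\Ind_Q^G\II(V)$.}

\textit{(ii) Assume $\Delta=\Delta_M\cup\Theta$ and $V_J=0$ for $J\ne\Theta$. Then $\II(V)$ is the extension of $V_\Theta$ to $G$ which is trivial on $G_\Theta$.}

\prf (i) We may take $V$ embedded. The right side is the subspace of $\Ind_P^GV_{\Theta_Q}$ defined by the conditions of \ref{III.1} for $D\subset\Theta_Q$. They imply the conditions for all $D$, because $\partial_Df(g)$ is a signed sum of values of $\partial_{D\cap\Theta_Q}f$.

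(ii) The $Z_\alpha$ act trivially on $V_\Theta$, so the extension exists. It lies in $\II(V)$. Equality follows from \ref{III.2}, since only $w=1$ has $J(w)=\Theta$. $\square$

\parthead{B) The adjoints of parabolic induction}

\subsection{}\label{III.4}
In this paper $H_i$ denotes the homology of abstract groups. Every subgroup of a nilpotent group is subnormal. So the Hochschild--Serre spectral sequence gives:
$$\text{if $H_0(\Gamma,X)=H_1(\Gamma,X)=0$ for a subgroup $\Gamma$ of $N_Q$, then the same holds for $N_Q$.}\leqno(*)$$

\stm{Lemma} \textit{Let $Q\supset P$ and $w\in W(M)-W_Q$. Put $N^w=N_Q\cap w^{-1}U_{\op}w$. Then $H_0(N_Q,X_w(\tau))=0$. If $N^w\not\simeq\Q_p$, then also $H_1(N_Q,X_w(\tau))=0$.}

\prf The non-trivial group $N^w$ acts freely on $P\ba PwB=(U\cap w^{-1}Uw)\ba U$. Indeed, filter $U$ by the height of roots. The leading term of an element of $U-\{1\}$ is invariant under conjugation by $U$. It involves only roots $\gamma$ with $w\gamma<0$ for an element of $N^w$, and only roots with $w\gamma>0$ for an element of $U\cap w^{-1}Uw$.

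So for a compact subgroup $\Gamma\subset N^w$, the $\Gamma$-module $X_w(\tau)$ is a direct sum of copies of $C^\infty(\Gamma)$. An infinite pro-$p$ group $\Gamma$ has $H_0(\Gamma,C^\infty(\Gamma))=0$. This gives the first assertion. If $N^w\not\simeq\Q_p$, then $N^w$ contains a product $\Gamma_1\times\Gamma_2$ of two infinite pro-$p$ groups. The second assertion follows from the K\"unneth formula and $(*)$. $\square$

\stm{Proposition} \textit{For $Q\supset P$ we have $L_Q\II(V)=\II(l_QV)$. The kernel of $\II(V)\to L_Q\II(V)$ is $\II(V)^A$ for $A=W(M)\cap W_Q$.}

\prf The map $V\to i_Ql_QV$ gives a $Q$-map $\II(V)\to\II(l_QV)$. For embedded $V$ it is restriction of functions to $M_Q$. By \ref{III.2} Proposition for $G$ and $M_Q$, it is surjective with kernel $\II(V)^A$. That kernel has no $N_Q$-coinvariants, by the lemma. $\square$

\subsection{}\label{III.5}
For $\sigma\in\Sigma$ and $J\subset\Delta(\sigma)$, let $S(\sigma,J)$ be the cube whose value at $K$ is $\sigma$ if $K\cap\Delta(\sigma)=J$, and $0$ otherwise. It is a subquotient of $\underline\sigma$.

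\stm{Proposition} \textit{(i) $\II(S(\sigma,J))=I(P,\sigma,P^J)$. The $S(\sigma,J)$ are the simple objects of $\Cub(M,\Sigma)$.}

\textit{(ii) For $V\in\Cub(M,\Sigma)$ and $Q\supset P$, the natural map $\II(r_QV)\to R_Q\II(V)$ is an isomorphism.}

\prf (i) Let $\sigma^J\subset\underline\sigma$ be the subcube supported on the $K\supset J$. By \ref{III.3} Lemma, $\II(\sigma^J)=\Ind_{P^J}^G{}^e\sigma$. The cube $S(\sigma,J)$ is the quotient of $\sigma^J$ by the sum of the $\sigma^{J'}$ with $J\subsetneq J'\subset\Delta(\sigma)$. This gives the formula. Since $\II$ is exact and faithful, $S(\sigma,J)$ is simple.

Let $V$ be a simple cube with $V_J\ne0$. Then $V_J$ is irreducible, say $V_J=\sigma$. Also $V$ is the unique simple quotient of $(\fa_{J-K}\otimes_{C[M]}\sigma)_K$, so it is determined by $J$ and $\sigma$. Hence $V\simeq S(\sigma,J\cap\Delta(\sigma))$.

(ii) The map is adjoint to $\II(i_Qr_QV)\to\II(V)$. Let $V=S(\sigma,J)$. By (F1), both sides vanish if $J\not\subset\Theta_Q$; otherwise we have a non-zero map between irreducible representations. The general case follows by induction on the length, since the source is exact in $V$ and the target is left exact. $\square$

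\medskip
In particular $\II$ sends $\Cub(M,\Sigma)$ to $\Rep(G,\Sigma)$.

\parthead{C) Subrepresentations}

\subsection{}\label{III.6}
Suppose first that $\Theta=\{\alpha\}=\Delta-\Delta_M$. The morphism $\underline{V_\emptyset}\to V$ gives $j:\Ind_P^GV_\emptyset\to\II(V)$. By \ref{III.3} Lemma (ii), $G_\alpha$ acts trivially on the kernel and the cokernel of $j$. For embedded $V$, $j$ is injective, and $f\in\II(V)$ gives a continuous cocycle $g\mapsto(g-1)f$ on $G_\alpha$ with values in $\Ind_P^GV_\emptyset$. Passing to quotients, we get for every $V$ a $G$-equivariant map
$$\kappa:\II(V)\to Z^1(G_\alpha,\Ind_P^GV_\emptyset)$$
to the space of continuous cocycles. Write $\bar f$ for the image of $f$ in $L_P\II(V)=V_\Theta$. Then
$$j(\kappa(f)(g))=(g-1)f,\quad\kappa(jf')(g)=(g-1)f',\quad\kappa(f)(t)(1)=(t-1)_{\emptyset\Theta}\bar f\leqno(\mathrm{III.6.1})$$
for $g\in G_\alpha$, $f'\in\Ind_P^GV_\emptyset$ and $t\in Z_\alpha$.

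\stm{Lemma} \textit{Assume $\Delta=\Delta_M\cup\Theta$, with $\Theta$ of any size. Let $V^+$ be the largest subcube of $V$ supported on the vertex $\Theta$. Then $\II(V)^{G_\Theta}=\II(V^+)$.}

\prf Let $f$ be invariant, with image $\bar f\in V_\Theta$. For $\alpha\in\Theta$, let $f_\alpha$ be its image in $\II(l_{P^{\{\alpha\}}}V)$. The cocycle $\kappa(f_\alpha)$ takes values in $\Ker j$, so it is a homomorphism. It vanishes because $G_\alpha$ is perfect. By (III.6.1), $\fa_\alpha$ sends $\bar f$ to zero in $V_{\Theta-\{\alpha\}}$. Now \ref{II.3} Proposition (i) gives $\bar f\in V^+_\Theta$.

Subtracting an element of $\II(V^+)$, we may assume $\bar f=0$. For $w\ne1$, the group $U\cap G_\Theta$ acts transitively on the non-compact space $P\ba PwB$, so it has no invariants in $X_w(V_{J(w)})$. Hence $f=0$. $\square$

\subsection{}\label{III.7}
We now prove Theorems 1 and 2. Let $V\in\Cub(M,\Sigma)$ and let $\pi$ be an irreducible subrepresentation of $\II(V)$. Then $\pi\simeq\II(S)$ for some $S=S(\sigma,J)$. Put $Q=P^J$. The cube $r_QS$ is supported on its top vertex, and $S$ is a quotient of $i_Qr_QS$.

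By \ref{III.5} Proposition (ii), the map $\Ind_Q^G\II(r_QS)\to\pi\subset\II(V)$ is adjoint to a map $\II(r_QS)\to\II(r_QV)$. The image of the latter is fixed by $G_J$. So by \ref{III.6} Lemma it comes from a morphism $r_QS\to r_QV$. Thus $\pi=\II(V')$, where $V'$ is the image of $i_Qr_QS\to V$.

Passing to $V/V'$ and using induction on the length, we see that every subrepresentation of $\II(V)$ comes from a subcube. That subcube is unique, since $\II$ is exact and faithful. The graph of a morphism $\II(V)\to\II(V'')$ comes from a subcube of $V\oplus V''$ which projects isomorphically onto $V$. So $\II$ is full. This proves Theorem~1, and Theorem~2 follows by \ref{II.4}. $\square$

\section{Essential surjectivity}\label{IV}

Let $\cI(G)\subset\Rep(G,\Sigma)$ be the essential image of $\II$. It contains the simple objects and is closed under subquotients and finite direct sums. By Chapter \ref{III}, the functors $\Ind_Q^G$, $L_Q$ and $R_Q$ preserve the categories $\cI$ and are exact on them. In this chapter we assume (H1) and (H2). Both conditions pass to the standard Levi subgroups containing $M$.

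\parthead{A) A minimal counterexample}

\subsection{}\label{IV.1}
\textbf{Lemma} \textit{Let $0\to\pi'\to E\to X\to0$ be exact, with $\pi'$ and $X$ in $\cI(G)$ and $\pi'$ irreducible. Let $Q\supset P$ be a maximal proper parabolic subgroup. Then $L_Q\pi'\to L_QE$ is injective.}

\prf Write $\Delta_Q=\Delta-\{\alpha\}$, and let $Z_Q$ be the centre of $M_Q$. It acts on $L_Q\pi'$ by $\chi_{\sigma'}$ for some $\sigma'\in\Sigma$. Let $X^0$ be the kernel of $X\to L_QX$. We claim that the connecting map $H_1(N_Q,X^0)\to L_Q\pi'$ is zero.

By \ref{III.4} Proposition, $X^0$ is filtered by modules $X_w(\sigma)$ with $w\notin W_Q$ and $\sigma\in\Sigma$. It suffices to show that each $H_1(N_Q,X_w(\sigma))$ is zero, or that $Z_Q$ acts on it by a character other than $\chi_{\sigma'}$. By \ref{III.4} Lemma we may assume $N^w\simeq\Q_p$. Then $F=\Q_p$, $U_\alpha\simeq\Q_p$ and $w\in s_\alpha W_Q$.

View $X_w(\sigma)$ as a sheaf on the space $P\ba PwB/N_Q$, on which $Z_Q$ acts trivially. Homology commutes with taking stalks. Translation by an element of $Q$ identifies each stalk with the space $Y$ of functions on $Ps_\alpha N_Q$, and $Y=C_c^\infty(U_\alpha)\otimes\sigma$. There are two cases.

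Suppose that $\alpha$ is not orthogonal to $\Delta_M$. The group $U'=N_Q\cap s_\alpha^{-1}Ms_\alpha$ commutes with $U_\alpha$. It acts on $\sigma$ through the unipotent radical of the proper parabolic subgroup of $M$ attached to $\Delta_M\cap\alpha^\perp$. So $H_0(U',\sigma)=0$ by (F1). The K\"unneth formula for $U_\alpha\times U'$ and \ref{III.4} $(*)$ give $H_1(N_Q,Y)=0$.

Suppose that $\alpha$ is orthogonal to $\Delta_M$. The kernel of $N_Q\to U_\alpha$ is divisible and acts trivially on $Y$. So $H_1(N_Q,Y)=H_1(\Q_p,C_c^\infty(\Q_p))\otimes\sigma$. Since $H_0(\Z,C^\infty(\Z_p))=0$, the group $H_1(\Z_p,C^\infty(\Z_p))$ is a quotient of $H_1(\Z,C^\infty(\Z_p))=C^\infty(\Z_p)^{\Z}=C$. Therefore $H_1(\Q_p,C_c^\infty(\Q_p))$ is spanned by the classes $y_a=[a]\otimes1_{a\Z_p}$, $a\in\Q_p^\times$.

We have $y_{ua}=\omega(u)y_a$ for a unit $u$. We also have $y_{pa}=y_a$, since corestriction from $p\Z$ to $\Z$ is the trace on invariants. So $y_a=\omega(a)y_1$. An element $z\in Z_Q$ sends $y_1\otimes x$ to $\chi_\sigma(s_\alpha(z))\,y_{\alpha(z)}\otimes x$. The claim now follows from (H2).

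Let $E^0\subset E$ be the inverse image of $X^0$. By the claim and \ref{III.4} Lemma, $H_0(N_Q,E^0)=L_Q\pi'$. Hence $E$ has a smooth $Q$-quotient $\bar E$ which is an extension of $L_QX$ by $L_Q\pi'$. The group $Z_Q$ acts locally finitely on $\bar E$. So each vector of $\bar E$ is fixed by all $Z_Q$-conjugates of some open subgroup of $N_Q$, that is, by $N_Q$. Thus $E\to\bar E$ factors through $L_QE$. $\square$

\subsection{}\label{IV.2}
We prove Theorem~3 by induction on $|\Delta-\Delta_M|$. The case $G=M$ is trivial. Assume the theorem for the proper standard Levi subgroups containing $M$. Suppose that $E\in\Rep(G,\Sigma)$ is not in $\cI(G)$ and has minimal length with this property.

\stm{Proposition} \textit{We have $\Delta=\Delta_M\cup\Theta$. The socle of $E$ is $\pi'={}^e\sigma\otimes\St_P^G$ and its cosocle is $\pi''={}^e\sigma''$, where $\sigma,\sigma''\in\Sigma$ and $\Delta(\sigma)=\Delta(\sigma'')=\Theta$.}

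\prf If the socle were reducible, $E$ would embed in a direct sum of two proper quotients. If the cosocle were reducible, $E$ would be the sum of two proper subrepresentations. So both are irreducible. Write them as $\pi'=\II(S(\sigma,J))$ and $\pi''=\II(S(\sigma'',J''))$, and put $X=E/\pi'$.

Let $Q\supset P$ be a maximal proper parabolic subgroup. If $L_Q\pi'\ne0$, then $E$ embeds in $\Ind_Q^GL_QE$ by \ref{IV.1}. By induction $L_QE\in\cI(M_Q)$, so $E\in\cI(G)$, a contradiction. Hence $l_QS(\sigma,J)=0$ for all such $Q$. This means $\Delta-\Delta_M\subset\Delta(\sigma)-J$, so $J=\emptyset$ and $\Delta(\sigma)=\Theta=\Delta-\Delta_M$.

Only the open cell contributes to $\pi'$ in \ref{III.2}. Thus $\pi'\simeq C_c^\infty(N)\otimes\sigma$ as a $B$-module, and likewise with $N_{\op}$ in place of $N$. So the continuous $H^1(N_0,\pi')$ vanishes for every compact subgroup $N_0\subset N_{\op}$. By (F2), $R_QE\to R_QX$ is onto for every $Q\supset P$.

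Take $Q=P^{J''}$. Then $R_QE$ maps onto $R_Q\pi''\ne0$. So $\Ind_Q^GR_QE\to E$ is onto the cosocle, hence onto $E$. If $Q\ne G$, induction gives $E\in\cI(G)$. Therefore $J''=\Theta$. $\square$

\parthead{B) Rank one}

\subsection{}\label{IV.3}
Assume $\Theta=\{\alpha\}$, so that $G_\alpha=\SL_2(F_1)$ with $\mu_p(F_1)=1$. Put $\tau=R_PE$ and consider $j:\Ind_P^G\tau\to E$.

A simple object of $\Rep(G,\Sigma)$ either has irreducible $R_P$, or has $R_P=0$ and is trivial on $G_\alpha$. Since $R_PE\to R_PX$ is onto, the number of constituents of the first kind in $E$ is the length of $\tau$. The same is true for $\Ind_P^G\tau$. By (F2), $R_Pj$ is an isomorphism, so $\Ker j\in\cI(G)$ has no constituent of the first kind. Then neither has the cokernel. The perfect group $G_\alpha$ therefore acts trivially on the kernel and the cokernel of $j$.

For $x\in E$, the cocycle $g\mapsto(g-1)x$ on $G_\alpha$ takes values in the image of $j$. By (F3) it lifts to a continuous cocycle with values in $\Ind_P^G\tau$. The lift is unique because $G_\alpha$ is perfect. We obtain a $G$-map
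$$E\to Z^1(G_\alpha,\Ind_P^G\tau).$$
It is injective, as $G_\alpha$ acts non-trivially on the socle of $E$.

Using \ref{II.5}, define a cube by
$$V_\emptyset=\tau,\qquad V_\Theta=Z^1(T,\tau),\qquad(c_\alpha x)(t)=(t-1)x,\qquad v_\alpha(t)\lambda=\lambda(t).$$
The quotients of $T$ by open subgroups are finitely generated, so $V$ is a directed union of objects of $\Cub(M,\Sigma)$.

The map $\kappa:\II(V)\to Z^1(G_\alpha,\Ind_P^G\tau)$ of \ref{III.6} is onto. Indeed, Shapiro's lemma gives
$$H^1(G_\alpha,\Ind_P^G\tau)=H^1(TU_\alpha,\tau)=H^1(T,\tau),$$
where the second equality holds because a $T$-stable open subgroup of $U_\alpha$ is all of $U_\alpha$. By (III.6.1), the image of $\kappa$ contains the coboundaries and maps onto $H^1(T,\tau)$.

Thus $E$ is a subquotient of $\II(V)$. Being finitely generated, it lies in $\cI(G)$. This is a contradiction.

\parthead{C) Higher rank}

\subsection{}\label{IV.4}
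From now on $r=|\Theta|\ge2$. For $M=Z$ and $\sigma=\sigma''=1$, compare the next lemma with \cite{CDHN}.

\stm{Lemma} $\Ext^1_G(\pi'',\pi')=0$.

\prf For $\alpha\in\Theta$ choose $z_\alpha\in T$ with $|\alpha(z_\alpha)|\ne1$ and $\beta(z_\alpha)=1$ for $\beta\in\Theta-\{\alpha\}$. These elements generate a group $\Lambda\simeq\Z^r$. As a $\Lambda$-module, $\pi'$ is a direct sum of copies of $\bigotimes_\gamma C_c^\infty(U_\gamma)$, where $\gamma$ runs through the positive roots of $G_\Theta$.

Looking at supports shows that $C_c^\infty(U_\alpha)$ is torsion-free, hence flat, over $C[z_\alpha^{\pm1}]$. So $\bigotimes_{\alpha\in\Theta}C_c^\infty(U_\alpha)$ is flat over $C[\Lambda]$. Its tensor product over $C$ with any $\Lambda$-module is again flat. Hence $H^i(\Lambda,\pi')=H_{r-i}(\Lambda,\pi')=0$ for $i=0,1$.

Let $E_1$ be an extension of $\pi''$ by $\pi'$. Then $E_1^\Lambda\to\pi''$ is bijective. A smooth vector fixed by $\Lambda$ is fixed by the $U_{\pm\alpha}$, $\alpha\in\Theta$. So $E_1^\Lambda=E_1^{G_\Theta}$, and this is a $G$-stable complement to $\pi'$. $\square$

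\subsection{}\label{IV.5}
Let $E'$ be the kernel of $E\to\pi''$. By minimality and Theorem~1,
$$E'=\II(V'),\qquad E/\pi'=\II(V''),\qquad E'/\pi'=\II(V^\circ).$$
Here $V^\circ=V'/S(\sigma,\emptyset)$, and $V^\circ\subset V''$ has quotient $S(\sigma'',\Theta)$. So $V'$ differs from $V^\circ$ only at the vertex $\emptyset$, and $V''$ differs from $V^\circ$ only at $\Theta$.

Put $V_J=V'_J$ for $J\ne\Theta$, and $V_\Theta=V''_\Theta$. Take $c_\alpha$ and $v_\alpha(t)$ from $V''$ on the edges containing $\Theta$, and from $V'$ on the other edges. This makes sense because $r\geq2$.

Each relation of \ref{II.5} involves only one edge or one square. If $r\ge3$, no square contains both $\emptyset$ and $\Theta$, so $V$ is a cube. If $\Theta=\{\alpha,\beta\}$, all the relations can be checked in $V'$, $V''$ or $V^\circ$, except the vanishing of
$$b(s,t)=v_\alpha(s)v_\beta(t)-v_\beta(t)v_\alpha(s):V''_\Theta\to V'_\emptyset\qquad(s\in T_\alpha,\ t\in T_\beta).$$
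This map kills $V^\circ_\Theta$ and has image in $\sigma$. So it is an $M$-map $\sigma''\to\sigma$. We show in \ref{IV.6} that it is zero.

Granting this, $\II(V)$ and $E$ are two extensions of $E/\pi'$ by $\pi'$ with the same restriction to $E'/\pi'$. Their classes differ by the image of an element of $\Ext^1_G(\pi'',\pi')$, which vanishes by \ref{IV.4}. Hence $E\simeq\II(V)$. This contradiction proves Theorem~3.

\subsection{}\label{IV.6}
Let $\Theta=\{\alpha,\beta\}$. To show $b=0$ we may assume $\sigma''=\sigma$. By Schur's lemma $b$ takes values in $C$. It is additive in each variable, because $T$ acts trivially on $\sigma$.

Choose an open subgroup $T_1=T_{\alpha,1}\times T_{\beta,1}$ of $T$ on whose factors $v_\alpha$ and $v_\beta$ vanish in $V'$ and $V''$. Then $b$ factors through $T_\alpha/T_{\alpha,1}\times T_\beta/T_{\beta,1}$. We restrict from $G$ to $G_\Theta$ and from $M$ to $T$. This commutes with $\II$, since $G=PG_\Theta$.

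Write the map of \ref{II.3} as $e=e_\alpha e_\beta$, with $e_\alpha$, $e_\beta$ taking values in $T_\alpha$, $T_\beta$. Then $e_\alpha$ is left $G_\beta$-invariant and $e_\beta$ is left $G_\alpha$-invariant. Let $\St$ be the Steinberg representation of $G_\Theta$. For $g,g'\in G_\Theta$, let $\gamma_b(g,g')\in\St$ be the class of the function
$$y\mapsto b\big(e_\alpha(yg)/e_\alpha(y),\ e_\beta(ygg')/e_\beta(yg)\big).\leqno(\mathrm{IV.6.1})$$

\stm{Lemma} \textit{$\gamma_b$ is the coboundary of a map $G_\Theta\to\St$.}

\prf Let $R=C[T/T_1]$, and let $\fr_\alpha$, $\fr_\beta$ be the ideals generated by the $t-1$ for $t$ in $T_\alpha$, $T_\beta$. Consider three subcubes of $\underline R$, with vertices listed in the order $\Theta,\{\alpha\},\{\beta\},\emptyset$:
$$\cP=(R,\fr_\beta,\fr_\alpha,\fr_\alpha\fr_\beta),\quad\cP^1=(\fr_\alpha,\fr_\alpha\fr_\beta,\fr_\alpha,\fr_\alpha\fr_\beta),\quad\cP^2=(\fr_\beta,\fr_\beta,\fr_\alpha\fr_\beta,\fr_\alpha\fr_\beta).$$
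Choose $x\in V''_\Theta$ with non-zero image $\bar x\in\sigma$. It defines a morphism $\cP\to V''$, which sends $\cP^1$ and $\cP^2$ into $V^\circ$.

Since $\fr_\alpha\fr_\beta=\fr_\alpha\otimes_R\fr_\beta$, morphisms from $\cP^1$ to $V'$ or $V^\circ$ are the same as $R$-linear maps at the vertex $\{\beta\}$. As $V'_{\{\beta\}}=V^\circ_{\{\beta\}}$, we get a lift $j_1:\cP^1\to V'$. Similarly we get $j_2:\cP^2\to V'$. The intersection $\cP^1\cap\cP^2$ is the constant cube on $\fr_\alpha\fr_\beta$. On it, $j_2-j_1$ is the morphism to $S(\sigma,\emptyset)$ given by $(s-1)(t-1)\mapsto b(s,t)\bar x$.

View $e$ as an element of $\II(\cP)$. For $g\in G_\Theta$ we have $(g-1)e=\xi_1(g)+\xi_2(g)$, where
$$\xi_1(g)=(ge_\alpha-e_\alpha)\,ge_\beta\in\II(\cP^1),\qquad\xi_2(g)=e_\alpha\,(ge_\beta-e_\beta)\in\II(\cP^2).$$
Their coboundaries are
$$d\xi_2(g,g')=-d\xi_1(g,g')=(ge_\alpha-e_\alpha)(gg'e_\beta-ge_\beta).$$
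Let $\tilde e\in E$ lift the image of $e$ in $E/\pi'$. Then
$$\varphi(g)=j_1\xi_1(g)+j_2\xi_2(g)-(g-1)\tilde e$$
lies in $\pi'=\sigma\otimes\St$, and $d\varphi=(j_2-j_1)d\xi_2=\bar x\otimes\gamma_b$. Apply a linear form on $\sigma$ with value $1$ at $\bar x$. $\square$

\medskip
Now $b=0$ by \ref{V.1} Proposition below.

\section{Groups of rank two}\label{V}

\subsection{}\label{V.1}
In this chapter $G$ stands for the group $G_\Theta$ of \ref{IV.6}. It is $\SL_2(F_1)\times\SL_2(F_2)$, or it is $\SL_3$, $\mathrm{Sp}_4$ or $G_2$ over a field which we rename $F$. These fields have no root of unity of order $p$. We identify $T_\alpha$ and $T_\beta$ with multiplicative groups by the coroots.

\stm{Proposition} \textit{Let $b:T_\alpha\times T_\beta\to C$ be additive, and trivial on an open subgroup, in each variable. If the cochain $\gamma_b$ of {\rm(IV.6.1)} is a coboundary, then $b=0$.}

\medskip
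The proof occupies the rest of the chapter. The form $b$ kills $p$-th powers in each variable. In particular it kills $-1$, since either $p$ is odd or the fields have characteristic $2$.

\subsection{}\label{V.2}
We take for $n_w$ the representatives given by a Chevalley basis. On the big cell define $m_\alpha$ and $m_\beta$ by $m_i(uz_\alpha z_\beta u^-)=z_i$, for $u\in U$, $z_i\in T_i$ and $u^-\in U_{\op}$. Their inverses are lowest weight matrix coefficients of the fundamental representations. So $m_\alpha$ is $G_\beta$-invariant on both sides, and $m_\beta$ is $G_\alpha$-invariant on both sides. Call $g$ \emph{generic} if all the $n_ugn_w$ lie in the big cell. For such $g$ put
$$\Psi(g)=\sum_{u,w\in W_0}(-1)^{\ell(u)+\ell(w)}\,b\big(m_\alpha(n_ugn_w),m_\beta(n_ugn_w)\big).$$
For $\SL_3$ this is the kind of expression that occurs in the coproduct of Aomoto's dilogarithm \cite{BGSV}.

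\stm{Lemma} \textit{If $\gamma_b$ is a coboundary, then $\Psi(g)=0$ for all generic $g$.}

\prf Put $x_u=n_ug$, and write $\langle a_u\rangle=\sum_u(-1)^{\ell(u)}a_u$. This bracket kills families invariant under $u\mapsto s_\alpha u$ or under $u\mapsto s_\beta u$. Let $\Lambda\simeq\Z^2$ be as in \ref{IV.4}. For $\lambda\in\Lambda$ put $A_u(\lambda)=e_\alpha(x_u\lambda)$ and $B_u(\lambda)=e_\beta(x_u\lambda)$. Then $A_{s_\beta u}=A_u$ and $B_{s_\alpha u}=B_u$.

Write $\gamma_b=d\varphi$, and represent the values of $\varphi$ by functions on $B\ba G$. Put
$$\psi(\lambda,\lambda')=\langle\varphi(\lambda^{-1}\lambda')(x_u\lambda)\rangle,\qquad\eta(\lambda,\lambda')=\big\langle b\big(A_u(\lambda),B_u(\lambda')/B_u(\lambda)\big)\big\rangle.$$
Both homogeneous cochains have coboundary $\langle b(A_u(\lambda')/A_u(\lambda),B_u(\lambda'')/B_u(\lambda'))\rangle$. So they have the same sum along any closed path in $\Lambda$. Take a path with unit steps which follows a very large circle around the origin.

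We need the behaviour of $x_u\lambda$ for large $\lambda$. Put $\lambda^w=n_w^{-1}\lambda n_w$. The closed chamber of $w$ is defined by $|\alpha(\lambda^w)|\le1$ and $|\beta(\lambda^w)|\le1$. Write $x_un_w\in Uz\,y\,n$ with $z\in T$, $y\in U_{-\beta}$ and $n\in N_{\beta,\op}$. Then
$$x_u\lambda\in Uz\lambda^w\,y_\lambda\,n_\lambda\,n_w^{-1},$$
where $y_\lambda$ and $n_\lambda$ are the conjugates of $y$ and $n$ by $(\lambda^w)^{-1}$. Suppose that $\lambda$ is in the chamber of $w$ and $|\alpha(\lambda^w)|$ is small. Then $n_\lambda$ is close to $1$, which has two consequences.

(a) For a given $f\in C^\infty(B\ba G)$ we have $f(x_u\lambda)=f(y_\lambda n_w^{-1})$. The element $y$ is the same for $u$ and $s_\alpha u$, because $P_\alpha\cap U_{\op}=U_{-\alpha}$ lies in the normal subgroup $N_{\beta,\op}$ of $U_{\op}$. So $\langle f(x_u\lambda)\rangle=0$.

(b) Modulo the kernel of $b$, $A_u(\lambda)$ is $m_\alpha(x_un_w)$ times a factor independent of $u$.

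The same statements hold with $\alpha,A$ and $\beta,B$ exchanged. At each point of the path one of the two roots is small. So by (a), $\psi$ vanishes on every step.

To sum $\eta$, mark in each chamber a point $\lambda_w$ of the path far from both walls. Between $\lambda_w$ and $\lambda_{ws_\alpha}$, the ratio $B_u(\lambda')/B_u(\lambda)$ is independent of $u$ by (b), so $\eta$ vanishes. Between $\lambda_w$ and $\lambda_{ws_\beta}$, (b) lets us replace $A_u(\lambda)$ by $m_\alpha(x_un_w)=m_\alpha(x_un_{ws_\beta})$. The sum then telescopes. By (b) at the two ends, it equals
$$\big\langle b\big(m_\alpha(x_un_{ws_\beta}),m_\beta(x_un_{ws_\beta})\big)-b\big(m_\alpha(x_un_w),m_\beta(x_un_w)\big)\big\rangle.$$
The two kinds of wall alternate, so the total is $\pm\Psi(g)$. $\square$

\medskip
For $\SL_2\times\SL_2$ we have $\Psi(g_1,g_2)=\pm b(r(g_1),r(g_2))$, where $r(g)=g_{11}g_{22}/g_{12}g_{21}$. This ratio takes every value other than $0$ and $1$, so $b=0$.

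In the other cases put $f(x)=b(x,1-x)$ for $x\in F-\{0,1\}$. This function vanishes near $0$. We shall show $f=0$. Then $b$ factors through $K_2(F)/p$, which is zero by (F3).

\subsection{}\label{V.3}
Name the roots so that $\alpha$ is short. Let $\mathcal V$ be the Weyl module of lowest weight $-\varpi_\alpha$, of dimension $3$, $4$ or $7$. Its extreme weights are the vertices of a regular $h$-gon, with $h=3$, $4$ or $6$. Number them cyclically by $\Z/h$, and let $g_{ij}$ be the corresponding matrix entries of $g$. The extreme weights of the other fundamental representation are the sums of two adjacent vertices. So, up to sign and inversion, the $m_\alpha(n_ugn_w)$ are the $g_{ij}$, and the $m_\beta(n_ugn_w)$ are the adjacent $2\times2$ minors. Thus \ref{V.2} Lemma reads
$$\sum_{i,j\in\Z/h}b(r_{ij},D_{ij})=0,\leqno(\mathrm{V.3.1})$$
where
$$r_{ij}=\frac{g_{ij}\,g_{i+1,j+1}}{g_{i,j+1}\,g_{i+1,j}},\qquad D_{ij}=g_{ij}\,g_{i+1,j+1}-g_{i,j+1}\,g_{i+1,j}.$$
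It holds whenever all $g_{ij}$ and $D_{ij}$ are non-zero.

Let $G=\SL_3$. The sum is unchanged when a row is scaled, so (V.3.1) holds in $\GL_3$. Take $g_{11}=s$, and let the other entries of the first row and the first column be $1$. The terms which depend on $s$ add up to
$$\sum_{i,j\in\{2,3\}}(-1)^{i+j}f(sg_{ij}).$$
This sum is therefore constant for $s$ outside a finite set. It vanishes for small $s$, so the constant is $0$. Taking three of the four $g_{ij}$ small and in general position gives $f=0$.

\subsection{}\label{V.4}
Let $G=\mathrm{Sp}_4$ or $G_2$. Let $\theta$ be the highest root and $\rho$ the simple root orthogonal to it. Grade weights by pairing with $\theta^\vee$, so that $\mathcal V=\mathcal V_1\oplus\mathcal V_0\oplus\mathcal V_{-1}$. The dimensions are $(1,2,1)$ for $\mathrm{Sp}_4$ and $(2,3,2)$ for $G_2$. The group $G_\rho$ acts on $\mathcal V_k$ with highest weight $\nu_k=\dim\mathcal V_k-1$. The vertices of the polygon are the highest and lowest weights of the $\mathcal V_k$. One side of the polygon consists of the highest weights, the other of the lowest.

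Let $\gamma$ be the highest root of degree $1$, namely $\alpha+\beta$ for $\mathrm{Sp}_4$ and $3\alpha+\beta$ for $G_2$. The root subgroups $x_\gamma$ and $x_\theta$ commute with $x_\rho$. The operator $x_\gamma(1)-1$ sends the lowest vector of $\mathcal V_{k-1}$ to $\pm$ the highest vector of $\mathcal V_k$, for $k=0,1$, and kills the other weight vectors. The operator $x_\theta(1)-1$ is a $G_\rho$-isomorphism $\mathcal V_{-1}\to\mathcal V_1$.

Let $P^-$ be the parabolic subgroup given by the roots of degree $\le0$. Take $q,q'\in P^-$ in general position, with Levi components $l,l'$. We apply (V.3.1) to
$$g=q\,x_\gamma(\epsilon)\,x_\theta(\epsilon^2s)\,q',$$
where $s\in F^\times$ and $\epsilon$ is a small $p$-th power. Put $g^\circ=l\,x_\gamma(1)x_\theta(s)\,l'$. As $\epsilon\to0$, we have $g\to qq'$ and $\theta^\vee(\epsilon)^{-1}g\,\theta^\vee(\epsilon)\to g^\circ$. The \emph{excess} of an entry or an adjacent minor is the total degree of its rows minus that of its columns.

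An entry or minor of excess $\le0$ tends to its value at $qq'$. This value does not depend on $s$, and it is non-zero. Indeed, in either fundamental representation one can pass from an extreme weight to any extreme weight of no greater degree by $s_\rho$ and by reflections which lower the degree. Each step is realized by a root subgroup of $P^-$. So the $P^-$-span of the first weight vector contains the second.

An entry or minor of excess $k\ge0$, divided by $\epsilon^k$, tends to its value at $g^\circ$. We compute these values. Up to scalars, $l'$ sends the extreme vectors of $\mathcal V_k$ to $x_\rho(a'_j)$ applied to the lowest vector, where $j\in\{1,2\}$ indicates the side of the polygon. Likewise the extreme coordinates, composed with $l$, are the highest coordinate composed with $x_\rho(-a_i)$, $i\in\{1,2\}$. Here $a_1,a_2,a'_1,a'_2\in F$ are in general position. Put $d_{ij}=a'_j-a_i$. Up to signs and scalings of rows and columns, the entry of $g^\circ$ from $\mathcal V_{k'}$ (side $j$) to $\mathcal V_k$ (side $i$) is
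$$d_{ij}^{\,\nu_k}\quad(k=k'),\qquad1\quad(k=k'+1),\qquad s\,d_{ij}^{\,\nu_1}\quad(k=k'+2).$$

There are four minors with rows of degrees $(1,0)$ and columns of degrees $(0,-1)$. Their matrices are
$$\begin{pmatrix}1&\pm s\,d_{ij}^{\,\nu_1}\\ d_{ij}^{\,\nu_0}&1\end{pmatrix}.$$
The sign is the same for all four, and we absorb it in $s$. For $\mathrm{Sp}_4$ there is no other minor of positive excess. For $G_2$ the others are, up to the scalings,
$$a_1-a_2,\quad s(a_1-a_2),\quad a'_1-a'_2,\quad s(a'_1-a'_2),\quad s^2(a_1-a_2)(a'_1-a'_2).$$

Put $\nu=\nu_0+\nu_1$, which is $1$ or $3$. Suppose all $sd_{ij}^{\,\nu}\ne1$. Then $g$ is generic for small $\epsilon$, and (V.3.1) becomes
$$\sum_{i,j\in\{1,2\}}(-1)^{i+j}f(s\,d_{ij}^{\,\nu})=\Phi(s),$$
where $\Phi(s)$ is a sum of terms $b(cs^n,c's^{n'})$ with $c,c',n,n'$ independent of $s$. The function $\Phi$ depends only on $s$ modulo $p$-th powers, and the left side vanishes for small $s$. So $\Phi=0$.

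Let $x\in F-\{0,1\}$. Choose $|d_{11}|$ much smaller than $|d_{21}|$, choose $s$ with $sd_{21}^{\,\nu}=x$, and let $a'_2$ be very large. Then $f(sd_{11}^{\,\nu})=0$. The elements $sd_{12}^{\,\nu}$ and $sd_{22}^{\,\nu}$ are large with ratio close to $1$, so $f$ takes the same value on both. Hence $f(x)=0$. This proves \ref{V.1} Proposition and completes the proof of Theorem~3. $\square$

\section{Necessity of the conditions on the field}\label{VI}

\subsection{}
We prove Theorem~4. The conditions are sufficient by Theorem~3. For necessity take $P=B$, write $T=Z$, and fix $\alpha\in\Delta$. The group $M_\alpha$ is the product of a split torus with $\GL_2(F)$ or $\SL_2(F)$. If $E\in\Rep(M_\alpha,\Sigma)$ is not in $\cI(M_\alpha)$, then $\Ind_{P_\alpha}^GE$ is not in $\cI(G)$, by (F2) and \ref{III.5} Proposition (ii). So we may assume $G=\GL_2(F)$ or $\SL_2(F)$.

\subsection{}
Suppose that $F$ contains a root of unity $\zeta$ of order $p$; this includes $F=\Q_2$. Take $\Sigma=\{1\}$.

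Let $\tilde G$ be the metaplectic extension of $G$ by $\mu_p(F)$ (\cite{Ku}, \cite{Mo}). It splits over $U$, and its cocycle on $T$ is given by the $p$-th Hilbert symbol. The inverse image $\tilde G'$ of $\SL_2(F)$ is perfect. The $p$-th powers in $T$ lift to a central open subgroup of $\tilde T$. The quotient $\Gamma$ of $\tilde T$ by this subgroup is a finite $p$-group containing $\zeta$.

Let $R=C[\Gamma]$, and let $\fa$ be the ideal generated by the $t-1$ for $t\in\tilde T\cap\tilde G'$. It is nilpotent and contains $\zeta-1$. The representation $R/\fa$ extends to $\tilde G$ trivially on $\tilde G'$, so it embeds in $\Ind_{\tilde B}^{\tilde G}(R/\fa)$. Let $W$ be its inverse image in $\Ind_{\tilde B}^{\tilde G}R$, and put
$$E=W/(\zeta-1)W.$$
This is a representation of $G$ of finite length, with constituents $1$ and $\St$.

\stm{Proposition} $E\notin\cI(G)$.

\prf Put $\tau=\fa/(\zeta-1)\fa$. The kernel and the cokernel of the natural map $j:\Ind_B^G\tau\to E$ are quotients of $R/\fa$. Suppose $E=\II(V)$. By Theorem~1, $j$ comes from a morphism $\underline\tau\to V$, which is bijective at the vertex $\emptyset$. So $j$ is the map of \ref{III.6}.

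Choose $f\in W$ with $f(1)=1$, and let $f_E$ be its image in $E$. We have two cocycles $\tilde G'\to\Ind_B^G\tau$, namely $g\mapsto(g-1)f$ and the inflation of $\kappa(f_E)$. They have the same composite with $j$. Their difference is thus a homomorphism to $\Ker j$, and it vanishes since $\tilde G'$ is perfect. Evaluating at $\zeta$, and then at $1\in G$, gives $\zeta-1\in(\zeta-1)\fa$. This is impossible, as $\fa$ is nilpotent and $\zeta\ne1$ in $\Gamma$. $\square$

\subsection{}
Finally let $F=\Q_p$ with $p$ odd, and let $\Sigma$ be the set of all characters of $T$. As $T$ is commutative, a cube is the direct sum of its generalized eigenspaces for $T$. So $\cI(G)$ contains no non-split extension between $\Ind_B^G\chi$ and $\Ind_B^G\chi'$ when $\chi\ne\chi'$.

Let $\chi_1$ be an unramified character of $\Q_p^\times$ of finite order greater than $2$. For $\GL_2(\Q_p)$ there is a non-split extension between $\Ind_B^G(\chi_1\otimes\omega^{-1})$ and $\Ind_B^G(1\otimes\chi_1\omega^{-1})$, and it has a central character \cite[\S4.3]{Em}. It stays non-split on $\SL_2(\Q_p)$, because $\Q_p^\times\SL_2(\Q_p)$ has index $4$. The two inducing characters remain distinct on the torus of $\SL_2(\Q_p)$. So $\II$ is not essentially surjective for either group. This proves Theorem~4. $\square$

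\end{document}
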